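# The higher Deligne–Lusztig character formula by counting Frobenius orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhe Chen's character formula for higher Deligne–Lusztig representations. The known proof uses the Deligne–Lusztig fixed point theorem, which rests on perfect complexes and modular character theory, and an analysis of centralisers by root subgroups. We replace both by one elementary congruence for permutations of a finite set. The resulting proof works for every connected linear algebraic group over a finite field.

## 1. Introduction

Let $k=\overline{\mathbb F}_q$, of characteristic $p$. All varieties are affine over $k$ and are identified with their sets of $k$-points. For an automorphism $a$ of finite order of a variety $Y$ and a prime $\ell\ne p$, put
$$\mathcal L(a,Y)=\sum_i(-1)^i\operatorname{Tr}\bigl(a\mid H^i_c(Y,\overline{\mathbb Q}_\ell)\bigr).$$

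We write ${}^hx=hxh^{-1}$ and $x^h=h^{-1}xh$. Every element of a linear algebraic group over $k$ has finite order. It is semisimple if its order is prime to $p$, and unipotent if its order is a power of $p$. Both factors of a Jordan decomposition $g=su$ are powers of $g$.

### The theorem

Fix the following data:

- a connected linear algebraic group $G$ defined over $\mathbb F_q$, with Frobenius map $F$ and Lang map $L(x)=x^{-1}F(x)$;
- a closed commutative $F$-stable subgroup $T=T_1\times T^1$, where $T_1$ and $T^1$ are its semisimple and unipotent parts;
- a closed subvariety $V\subseteq G$ that consists of unipotent elements and is stable under conjugation by $T^F$.

The group $G^F\times T^F$ acts on $X=L^{-1}(V)$ by $(g,t)\colon x\mapsto gxt$. For a character $\theta\colon T^F\to\overline{\mathbb Q}_\ell^{\times}$, the $\theta$-isotypic part of $\sum_i(-1)^iH^i_c(X,\overline{\mathbb Q}_\ell)$ is a virtual representation of $G^F$. The usual projector onto this part shows that its character is
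$$\mathfrak R^\theta(g)=\frac1{|T^F|}\sum_{t\in T^F}\theta(t)\,\mathcal L\bigl((g,t^{-1}),X\bigr).\tag{1}$$

**Theorem.** *Let $g=su$ be the Jordan decomposition of $g\in G^F$, and let $C=Z_G(s)^\circ$. Then*
$$\mathfrak R^\theta(g)=\frac1{|T^F|\,|C^F|}\sum_{\substack{h\in G^F\\ s^h\in T_1^F}}\ \sum_{\tau\in{}^h(T^1)^F}\theta(s^h\tau^h)\;\mathcal L\bigl((u,\tau^{-1}),\,C\cap L^{-1}({}^hV)\bigr).$$

Chen's theorem [C, Theorem 2.1] is the case in which $G$ comes from a connected reductive group over $\mathbb F_q[[\pi]]/\pi^r$ and $V=FU^{r-b,b}$. Section 5 spells out this case and its restatement with Green functions. There is no restriction on $p$, $q$, $r$, $b$ or $\theta$.

### Earlier proofs

For reductive groups over finite fields, the formula is due to Deligne and Lusztig [DL, Theorem 4.2]; see also [DM, Chapter 12]. Chen [C] extended it to all $r$ and $b$. Related formulas and Green functions for parahoric groups are developed by Chan and Oi [CO, §6], and for tamely ramified tori by Ivanov and Nie [IN, §8].

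The proofs known to me follow [DL]. In Chen's setting there are three steps.

1. Apply the fixed point theorem [DL, Theorem 3.2]. This is the deep step. Its proof first obtains independence of $\ell$ from Grothendieck's trace formula. It then shows that a free action of a finite group $\Gamma$ makes $R\Gamma_c(Y,\mathbb Z_\ell)$ a perfect complex of $\mathbb Z_\ell[\Gamma]$-modules. Finally it uses the vanishing of projective characters at elements of order divisible by $\ell$.
2. Show that certain elements lie in a connected centraliser. Chen uses the splitting $G=G_1\ltimes G^1$, the known result for reductive groups, the Iwahori decomposition and root subgroups.
3. Decompose the fixed locus into cosets by Lang's theorem.

### What is new

The new ingredient is a count of Frobenius orbits (Lemma 1). It proves the fixed point theorem in a few lines from the trace formula, with no quotient varieties, perfect complexes or modular characters. Step 2 then follows from step 1 by a one-line Euler characteristic computation, with no roots, filtrations or reductive groups. Step 3 is the argument of Deligne and Lusztig, arranged to take place directly in $C$.

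The statements of Proposition 3 and Corollary 4 below are classical ([DL, Theorem 3.2] and [B, 11.12]). Both are proved here, and I have not found these proofs in the literature. No result of [C] is used.

The counting argument has the following antecedents. Lemma 1 is a variant of the Gauss–Dold congruences for periodic points. Serre [S1, §§1–2] finds fixed points of finite groups by counting rational points modulo an integer. In [S1, §7.3] he uses the fact that Lefschetz numbers on affine space equal $1$. Congruences between point counts and Euler characteristics are a theme of [S2].

## 2. Standard facts

We use the following textbook facts. For (A) and (B) see [DM, Chapter 10]. For (C) and (D) see [Sp, §§4.4, 6.3, 6.4, 14.2].

**(A) Grothendieck's trace formula.** Let $a$ be an automorphism of finite order of $Y$. Choose a finite field over which $Y$ and $a$ are defined, and let $\Phi$ be the corresponding Frobenius map. It commutes with $a$. For every prime $\ell\neq p$, it acts invertibly on the finitely generated $\mathbb Z_\ell$-module $\bigoplus_iH^i_c(Y,\mathbb Z_\ell)$. For $n\ge1$, the map $a\Phi^n$ is again a Frobenius map, and
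$$|Y^{a\Phi^n}|=\sum_i(-1)^i\operatorname{Tr}\bigl(a\Phi^n\mid H^i_c(Y,\mathbb Q_\ell)\bigr).$$

**(B)** The number $\mathcal L(a,Y)$ is additive over finite disjoint unions of closed $a$-stable subvarieties. It equals $1$ if $Y$ is an affine space.

**(C) Lang's theorem.** On a connected linear algebraic group with Frobenius map $F$, the map $c\mapsto F(c)c^{-1}$ is surjective.

**(D)** Every element of a connected linear algebraic group lies in a Borel subgroup $B$. The unipotent elements of $B$ form a closed connected normal subgroup $B_u$. A connected unipotent group is isomorphic, as a variety, to an affine space.

## 3. Counting Frobenius orbits

**Lemma 1.** *Let $a$ and $\Phi$ be permutations of a finite set $S$ with $a\Phi^N=1$, where $N\geq1$. Let $\sigma$ be a power of $a$ whose order is a power of a prime $\ell$. If $\ell^j$ divides $N$, then*
$$|S|\equiv|S^\sigma|\pmod{\ell^j}.$$

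*Proof.* On a $\Phi$-orbit of length $d$, the permutation $a=\Phi^{-N}$ has order $d/\gcd(d,N)$. If $\ell^j\nmid d$, this order is prime to $\ell$, so $\sigma$ fixes the orbit pointwise. Hence the $\Phi$-stable set $S\setminus S^\sigma$ is a union of orbits whose lengths are divisible by $\ell^j$. ∎

Counting the orbits of $\sigma$ would give a congruence only modulo $\ell$. Counting the orbits of $\Phi$ gives arbitrarily high powers of $\ell$ as $N$ becomes more divisible. The next lemma turns these congruences into an equality. Its first assertion, with the proof given, comes from [DL, Proposition 3.3].

**Lemma 2.** *In the situation of* (A), *$\mathcal L(a,Y)$ is a rational number independent of $\ell$. For every prime $\ell\ne p$,*
$$\mathcal L(a,Y)=\lim_{n\to\infty}|Y^{a\Phi^{n!}}|\quad\text{in }\mathbb Q_\ell.$$

*Proof.* By (A),
$$\sum_{n\ge1}|Y^{a\Phi^n}|\,z^n=\sum_i(-1)^i\operatorname{Tr}\bigl(a\,z\Phi(1-z\Phi)^{-1}\mid H^i_c(Y,\mathbb Q_\ell)\bigr).$$
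This series does not depend on $\ell$. It has rational coefficients and lies in $\mathbb Q_\ell(z)$, so it lies in $\mathbb Q(z)$. Its value at $z=\infty$ is $-\mathcal L(a,Y)$, which proves the first assertion.

On each $H^i_c(Y,\mathbb Q_\ell)$, the map $\Phi$ acts by a matrix in some $\mathrm{GL}_m(\mathbb Z_\ell)$. The groups $\mathrm{GL}_m(\mathbb Z/\ell^j)$ are finite, so $\Phi^{n!}\to1$. The second assertion now follows from (A). ∎

**Proposition 3.** *Let $a$ be an automorphism of finite order of $Y$, and let $\sigma$ be a power of $a$ of order prime to $p$. Then $\mathcal L(a,Y)=\mathcal L(a,Y^\sigma)$.*

*Proof.* We obtain $Y^\sigma$ by taking the fixed points of the primary components of $\sigma$ one after another. So we may assume that the order of $\sigma$ is a power of a prime $\ell\ne p$.

Choose $\Phi$ as in (A). It restricts to a Frobenius map of $Y^\sigma$. Both $a$ and $\Phi$ permute the finite set $S=Y^{a\Phi^{n!}}$, and $a\Phi^{n!}=1$ on $S$. By Lemma 1,
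$$|Y^{a\Phi^{n!}}|\equiv|(Y^\sigma)^{a\Phi^{n!}}|\pmod{\ell^j}\qquad\text{whenever }\ell^j\mid n!.$$
Let $n\to\infty$ and apply Lemma 2 with this $\ell$. ∎

**Corollary 4.** *In a connected linear algebraic group $G$, a unipotent element $v$ that commutes with a semisimple element $s$ lies in $Z_G(s)^\circ$.*

*Proof.* Choose a Borel subgroup $B$ containing $sv$. It contains $s$ and $v$, which are powers of $sv$. Let $\sigma$ be conjugation by $s$ on $B_u$, and let $Z=(B_u)^\sigma$. Then $Z$ is a closed unipotent subgroup of $Z_G(s)$ containing $v$.

By (D), the variety $B_u$ and all components of $Z$ are affine spaces. So (B) and Proposition 3 give
$$|Z/Z^\circ|=\mathcal L(\sigma,Z)=\mathcal L(\sigma,B_u)=1.$$
Thus $Z$ is connected, and $v\in Z\subseteq Z_G(s)^\circ$. ∎

## 4. Proof of the theorem

Fix $t=t't''\in T^F$, with $t'\in T_1^F$ and $t''\in(T^1)^F$. The element $(s,t'^{-1})$ is a power of $(g,t^{-1})$ of order prime to $p$. By Proposition 3,
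$$\mathcal L\bigl((g,t^{-1}),X\bigr)=\mathcal L\bigl((g,t^{-1}),X'\bigr),\qquad\text{where }X'=\{x\in X: s^x=t'\}.$$

Let $x\in X'$. Applying $F$ to $s^x=t'$ gives $s^{F(x)}=s^x$, so $F(x)x^{-1}$ commutes with $s$. This element is conjugate to $L(x)\in V$, so it is unipotent. By Corollary 4 it lies in $C$. By (C) it equals $F(c)c^{-1}$ for some $c\in C$. Then $h=c^{-1}x$ lies in $G^F$ and satisfies $s^h=t'$. Conversely, $X\cap Ch\subseteq X'$ for every such $h$. Hence
$$X'=\bigcup_{\substack{h\in G^F\\ s^h=t'}}(X\cap Ch).$$
Distinct cosets $Ch$ are disjoint and closed, and each coset in this union occurs exactly $|C^F|$ times.

Since $L(ch)=h^{-1}L(c)h$, the map $c\mapsto ch$ is an isomorphism
$$C\cap L^{-1}({}^hV)\ \xrightarrow{\ \sim\ }\ X\cap Ch.$$
Put $\tau={}^ht''$, so that ${}^ht=s\tau$. By Corollary 4, both $u$ and $\tau$ lie in $C^F$. For $c\in C$,
$$g\,(ch)\,t^{-1}=su\,c\,(s\tau)^{-1}h=(uc\tau^{-1})\,h.$$
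So $(g,t^{-1})$ preserves $X\cap Ch$, and it corresponds to $(u,\tau^{-1})$ under the isomorphism. By (B),
$$\mathcal L\bigl((g,t^{-1}),X\bigr)=\frac1{|C^F|}\sum_{\substack{h\in G^F\\ s^h=t'}}\mathcal L\bigl((u,({}^ht'')^{-1}),\,C\cap L^{-1}({}^hV)\bigr).$$
Substitute this into (1), and write $t'=s^h$ and $t''=\tau^h$. The result is the formula of the theorem. ∎

## 5. Chen's setting

Let $\mathbb G$ be a connected reductive group over $\mathbb F_q[[\pi]]/\pi^r$. Let $G=\mathbb G(k[[\pi]]/\pi^r)$, viewed as a connected linear algebraic group over $k$. Let $T\subseteq G$ come from an $F$-stable maximal torus. Let $U$ and $U^-$ come from the unipotent radicals of two opposite Borel subgroups containing that torus.

A superscript $i$ denotes the kernel of reduction modulo $\pi^i$. The unipotent part of $T$ is then the kernel $T^1$, and its semisimple part is the torus $T_1$, in agreement with our notation.

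For $0\le b\le r$, put $U^{r-b,b}=U^{r-b}(U^-)^b$. If $b=r$ or $b=0$, this is $U$ or $U^-$. Otherwise its two factors lie in the unipotent group $G^1$, and they commute because $[G^{r-b},G^b]\subseteq G^r=1$. In every case $U^{r-b,b}$ is a closed unipotent subgroup normalised by $T$. Hence so is
$$V=FU^{r-b,b}.$$
For this $V$, the character $\mathfrak R^\theta$ is Chen's $\mathfrak R^\theta_{T,U,b}$, and our theorem is exactly [C, Theorem 2.1]. We follow the indexing of that theorem and its proof. The introduction of [C] writes $U^{b,r-b}$, which only relabels $b$ as $r-b$.

To obtain the form with Green functions, let $h\in G^F$ satisfy $s^h\in T_1^F$. Put $P={}^hU^{r-b}$ and $P'={}^h(U^-)^b$. These groups are normalised by $s$ and intersect trivially. So if $v\in P$, $v'\in P'$ and $vv'$ commutes with $s$, then $v$ and $v'$ both commute with $s$. By Corollary 4 they lie in $C$. Therefore
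$$C\cap{}^hV=F\bigl((C\cap P)(C\cap P')\bigr).$$
Thus $C\cap L^{-1}({}^hV)$ is the higher Deligne–Lusztig variety of the quadruple $(C,{}^hT,{}^hU\cap C,b)$. By definition, its Lefschetz numbers divided by $|T^F|$ are the values of Chen's Green function $Q^C_{{}^hT,\,{}^hU\cap C,\,b}$. The theorem becomes
$$\mathfrak R^\theta_{T,U,b}(su)=\frac1{|C^F|}\sum_{\substack{h\in G^F\\ s^h\in T_1^F}}\ \sum_{\tau\in{}^h(T^1)^F}\theta(s^h\tau^h)\;Q^C_{{}^hT,\,{}^hU\cap C,\,b}(u,\tau^{-1}),$$
which is [C, Theorem 3.3].
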